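\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GGr}{\mathbb G}
\newcommand{\WGr}{\mathbb W}
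\newcommand{\Tr}{\mathcal T}
\newcommand{\Cat}{\mathscr C}
\newcommand{\RCat}{\mathfrak C}
\newcommand{\Hinf}{H_n^{\langle\infty\rangle}}
\newcommand{\YG}{\mathbf Y}
\newcommand{\iw}{\mathbf i}
\newcommand{\jw}{\mathbf j}
\newcommand{\ww}{\mathbf w}
\newcommand{\bw}{\mathbf b}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Monomial quantum groups and groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonal quantum groups whose intertwiner spaces are closed under the entrywise product are shown to correspond to locally compact groups acting on Cayley graphs. This determines the quantum groups of all graph categories containing the partitions~$\pi_k$ of Raum and Weber. For $n\ge6$, we classify all quantum groups, easy or not, between $S_n$ and the easy quantum group of $\langle\pi_k\mid k\in\N\rangle$. Besides the known ones, there is a new infinite series indexed by polynomials over~$\F_2$.
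\end{abstract}

\maketitle

\section*{Introduction}

A compact matrix quantum group is \emph{homogeneous} if it lies between the symmetric group~$S_n$ and the free orthogonal quantum group~$O_n^+$. The search for all homogeneous quantum groups is the main motivation for classifying categories of partitions. Those coming from such categories are called \emph{easy} \cite{BS09}, and they were listed by Raum and Weber \cite{RW16}. The list has thirteen non-hyperoctahedral members, an uncountable \emph{group-theoretical} family, and a series $\langle\pi_l\mid l\le k\rangle$, $1\le k\le\infty$, where $\pi_k$ is the partition given by the word
$$\mathsf a_1\cdots\mathsf a_k\,\mathsf a_k\cdots\mathsf a_1\,\mathsf a_1\cdots\mathsf a_k\,\mathsf a_k\cdots\mathsf a_1.$$
We write $\Hinf$ for the quantum group with $k=\infty$.

Much less is known without easiness; see \cite{GW20} for examples and \cite{McC26} for the interval between $S_n$ and~$S_n^+$. One large interval has been determined: the homogeneous quantum subgroups of $\widehat{\Z_2^{*n}}\rtimes S_n$ are the semidirect products $\hat\Gamma\rtimes S_n$ \cite[Theorem~3.1]{RW15}. Maa{\ss}en \cite{Maa20} computed their intertwiners. Gromada \cite{Gro22} extended this theory to the graph categories of \cite{MR19} and obtained the quantum groups $\hat\Gamma\rtimes\Aut G$ for a graph~$G$.

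In all these cases the intertwiner spaces have bases of matrices with disjoint supports. We call a quantum group with this property \emph{monomial}. The aim of this article is to describe this class, which turns out to consist of all quantum subgroups of~$\Hinf$, and to classify its homogeneous members. The discrete group $\Gamma\rtimes\Aut G$ is then replaced by a locally compact one. Sections \ref{sec.prelimtree} and~\ref{sec.groups} deal with groups, Sections \ref{sec.prelimQG}--\ref{sec.homog} with quantum groups. Sections \ref{sec.prelimtree} and~\ref{sec.prelimQG} are preliminary.

Let $\Tr$ be the Cayley tree of $\Lambda=\Z_2^{*n}$. A \emph{tree pair} $(L,N)$ consists of a closed group $\Lambda\subset L\subset\Aut\Tr$ and a normal subgroup $N\trianglelefteq L$ contained in~$\Lambda$. In Section~\ref{sec.groups}, we find all tree pairs with $S_n\subset L$. The answer involves groups~$L_{p,m}$ defined by prescribing products of signs of local permutations. They are indexed by the set
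$$\mathcal I_n:=\{(p,m)\mid 0\neq p\in\F_2[t],\ m\in\{0,1,2\},\text{ and $p(n)=0$ in $\F_2$ if $m=0$}\}.$$

\begin{customthm}{A}[Theorem \ref{T.groups}]
For $n\ge6$, the closed subgroups of $\Aut\Tr$ properly containing $\Lambda\rtimes S_n$ are $\Aut\Tr$ and the groups $L_{p,m}$, $(p,m)\in\mathcal I_n$.
\end{customthm}

The groups $L_{p,m}$ were discovered by Radu \cite{Rad17}, who classified up to conjugacy the non-discrete vertex-transitive closed groups whose local action contains~$A_n$. We need the overgroups of one fixed copy of $\Lambda\rtimes S_n$, and for this we give a short independent proof. Its first step follows the method of Burger and Mozes \cite{BM00}.

In Section~\ref{sec.QG}, we associate a quantum group $\GGr(L,N)$ to every tree pair. Its algebra is the crossed product $O(K)\rtimes\Lambda/N$, where $K$ is a vertex stabilizer in~$L$.

\begin{customthm}{B}[Theorems \ref{T.dual}, \ref{T.graph}]
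The map $(L,N)\mapsto\GGr(L,N)$ is a bijection between tree pairs and orthogonal quantum groups whose intertwiner spaces are closed under the entrywise product. Every graph category containing all~$\pi_k$ yields, for every graph, a quantum group of this form, and the pair $(L,N)$ can be read off from homomorphism counts.
\end{customthm}

The quantum groups $\GGr(L,N)$ are instances of the compact bicrossed product (see \cite{FMP17}). Tensor categories of totally disconnected groups were studied in \cite{AV16}, and quantum groups attached to Cayley graphs in \cite{RV22}. Coloured trees already appear in the combinatorics of \cite{RW16}, and the condition that words in the generators be partial isometries appears in \cite{FGS26}. What Theorem~B adds is an intrinsic characterization and a complete invariant. It covers in particular all graph categories containing the pair positioner partition, which need not be group-theoretical \cite[Sect.~2.3]{Gro22}.

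Section~\ref{sec.homog} contains our main result.

\begin{customthm}{C}[Theorem \ref{T.main}]
Let $n\ge6$. The quantum groups $S_n\subset\GGr\subset\Hinf$ are the following.
\begin{enumerate}
\item The semidirect products $\hat\Gamma\rtimes S_n$, where $\Gamma$ is an $S_n$-invariant quotient of~$\Z_2^{*n}$.
\item The quantum groups $H_n^{p,m}:=\GGr(L_{p,m},\{e\})$, $(p,m)\in\mathcal I_n$.
\item The quantum group $\Hinf$.
\end{enumerate}
Those in {\rm(2)} are mutually distinct, not easy, and not contained in $\widehat{\Z_2^{*n}}\rtimes S_n$.
\end{customthm}

We do not classify the homogeneous quantum groups that are not monomial. Our last result shows that the next interval above~$\Hinf$ behaves very differently. Here $H_n$ is the hyperoctahedral group and $\Z_2\wr_*S_n$ is the free wreath product.

\begin{customthm}{D}[Theorem \ref{T.self}]
For $n\ge3$, the ordered set of all quantum groups between $H_n$ and $\Z_2\wr_*S_n$ embeds into its own subinterval between $\Hinf$ and $\Z_2\wr_*S_n$. This subinterval contains a continuum of non-easy quantum groups.
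\end{customthm}

\section{Preliminaries: Words, trees, and their automorphisms}
\label{sec.prelimtree}

\subsection{The Cayley tree}
Throughout, $n\ge3$ and $[n]=\{1,\dots,n\}$. Let $a_1,\dots,a_n$ be the generators of $\Lambda=\Z_2^{*n}$. For a word $\iw=i_1\cdots i_k\in[n]^k$, we put $a_\iw=a_{i_1}\cdots a_{i_k}$ and $\iw^*=i_k\cdots i_1$.

The tree~$\Tr$ has vertex set~$\Lambda$ and an edge $\{x,xa_i\}$ of \emph{colour}~$i$ for all $x$ and~$i$. We root it at the identity~$e$ and speak of levels, parents, children and siblings. The vertices \emph{behind}~$z$ are $z$ and its descendants. Those behind~$a_i$ form the $i$-th \emph{branch}. We write $B(x,r)$ for the ball of radius~$r$ around~$x$. The \emph{label} of a walk is the word formed by the colours of its edges.

The group $\Aut\Tr$ carries the topology of pointwise convergence, in which the stabilizer $\Aut_e\Tr$ of the root is compact and open. Words correspond bijectively to walks starting at~$e$. Hence $\Aut_e\Tr$ acts on every $[n]^k$, and $a_{g\iw}=g(a_\iw)$.

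\begin{lem}
\label{L.orbits}
Let $K\subset\Aut_e\Tr$ be a closed subgroup. If $g\in\Aut_e\Tr$ preserves every $K$-orbit of words, then $g\in K$.
\end{lem}
\begin{proof}
Take a word whose walk visits all of $B(e,r)$. Some element of~$K$ agrees with~$g$ on this word, hence on $B(e,r)$. Let $r\to\infty$.
\end{proof}

\subsection{Local permutations and sections}
For $g\in\Aut\Tr$ and $x\in\Lambda$, the \emph{local permutation} $g_x\in S_n$ is defined by $g(xa_i)=g(x)a_{g_x(i)}$. We have
\begin{equation}
\label{eq.local}
(gh)_x=g_{h(x)}h_x,\qquad g_{xa_i}(i)=g_x(i).
\end{equation}
Conversely, any family $(g_x)$ satisfying the second identity, together with a choice of~$g(e)$, defines an automorphism.

We let $\Lambda$ act on~$\Tr$ by left multiplication and $S_n$ by permuting the generators. Then $\Lambda\rtimes S_n$ is the group of \emph{constant} automorphisms, those for which $g_x$ does not depend on~$x$. For $H\subset S_n$, the \emph{Burger--Mozes group} $U(H)$ consists of all~$g$ with $g_x\in H$ for every~$x$.

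The \emph{section} of $g$ at~$x$ is $g|_x:=g(x)^{-1}gx\in\Aut_e\Tr$. The automorphism~$g$ maps the walk from~$x$ labelled~$\jw$ to a walk labelled $g|_x\jw$. We have $(g|_x)_e=g_x$ and, for $g\in\Aut_e\Tr$,
\begin{equation}
\label{eq.section}
g|_{xy}=(g|_x)|_y,\qquad g(\iw\jw)=(g\iw)(g|_{a_\iw}\jw).
\end{equation}

We will also use Scott's lemma \cite{Sco80} (see also \cite[Sect.~2.1]{Rad17}). Let $A$ be a finite non-abelian simple group and let $D\subset A^I$, with $I$ finite, be a subgroup projecting onto every factor. Put two indices in the same \emph{block} if the corresponding projections of~$D$ have the same kernel. Then $D$ is the direct product of one diagonal copy of~$A$ for each block.

\section{Tree pairs}
\label{sec.groups}

The following table shows how our notions extend those of \cite{RW15,Maa20,Gro22}.

\bigskip
\begin{tabular}{ll}
\textbf{Semidirect case} & \textbf{Monomial case}\\\hline
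Finite group $H\subset S_n$ & Profinite group $K\subset\Aut_e\Tr$\\
$H$-invariant normal subgroup of $\Lambda$ & Tree pair $(L,N)$\\
Discrete group $\Gamma\rtimes H$ & Locally compact group $L/N$\\
Algebra $O(H)\otimes\C\Gamma$ & Algebra $O(K)\rtimes\Gamma$
\end{tabular}

\subsection{Definition}

\begin{defn}
A \emph{tree pair} $(L,N)$ consists of a closed subgroup $L\subset\Aut\Tr$ containing~$\Lambda$ and a subgroup $N\subset\Lambda$ that is normal in~$L$. We always write $K:=L\cap\Aut_e\Tr$ and $\Gamma:=\Lambda/N$.
\end{defn}

Since $\Lambda$ acts simply transitively, $L=\Lambda K$ and all sections of elements of~$L$ lie in~$K$. For $g\in L$ and $y\in N$, we have $g(yx)=(gyg^{-1})g(x)$ with $gyg^{-1}\in N$. Consequently,
\begin{equation}
\label{eq.normal}
g(Nx)=Ng(x),\qquad g|_{yx}=g|_x.
\end{equation}

\begin{rem}
\label{R.cayley}
Suppose that the generators have distinct non-trivial images in~$\Gamma$. Then $\Tr$ is the universal cover of the Cayley graph of~$\Gamma$, with deck group~$N$. So $L\mapsto L/N$ identifies the tree pairs with this~$N$ with the closed automorphism groups of the Cayley graph that contain~$\Gamma$.
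\end{rem}

In Sections \ref{secc.alt} and~\ref{secc.sign}, we assume that $n\ge6$ and that $L$ is a closed subgroup of $\Aut\Tr$ properly containing $\Lambda\rtimes S_n$.

\subsection{Even local permutations}
\label{secc.alt}

\begin{nota}
For $r\ge1$, let $L(y,r)$ be the pointwise stabilizer of $B(y,r)$ in~$L$. For $z$ at distance~$r$ from~$y$, let $S_z\simeq S_{n-1}$ be the stabilizer in~$S_n$ of the colour of the edge leading from~$z$ towards~$y$, and let $A_z\subset S_z$ be the alternating group. The map $g\mapsto(g_z)_z$ is a homomorphism $L(y,r)\to\prod_zS_z$ with kernel $L(y,r+1)$. We denote its image by $\bar L(y,r)$.
\end{nota}

\begin{lem}
\label{L.levels}
For all $y$ and all $r\ge1$, we have $\bar L(y,r)\supset\prod_zA_z$.
\end{lem}
\begin{proof}
Translating by~$\Lambda$, we see that the statement does not depend on~$y$. Let $D_r\subset\prod_zA_z$ be the commutator subgroup of $\bar L(e,r)$. We show by induction that $D_r$ projects onto every factor and that its blocks are singletons. Note that $K$ acts on~$D_r$ by conjugation and permutes the blocks.

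Let $r=1$. Some $g\in L$ has different local permutations at two adjacent vertices. Multiplying it on both sides by constant automorphisms, we find that $\bar L(e,1)$ is non-trivial. This group is normalized by~$S_n$, so its projection to each~$S_z$ is a non-trivial normal subgroup. Hence $D_1$ projects onto every~$A_z$. The blocks form an $S_n$-invariant partition of~$[n]$, so either they are singletons or there is only one.

In the second case $D_1\simeq A_{n-1}$. The subgroup $A_{n-1}\subset S_n$ acts on~$D_1$ non-trivially, so $S_n$ acts faithfully. This is impossible, because $|\Aut A_{n-1}|\le2(n-1)!<n!$.

Now assume the statement for~$r$. Take three distinct siblings $z,z',z''$ at level $r+1$. Let $x$ be their parent and $y$ their ancestor at level~$1$. Fix $\sigma\in A_z$. The induction hypothesis at $y$ and at~$e$ provides
\begin{itemize}
\item $h\in L(y,r)$ with $h_z=\sigma$ and $h_w=1$ for all other $w\in B(y,r)$,
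\item $k\in L(e,r)$ with $k(z)=z'$ and $k_w=1$ for all $w\neq x$ at level~$r$.
\end{itemize}
Then $h\in L(e,r)$ and $h_x=1$. So the images of $h$ and~$k$ in $\bar L(e,r)$ commute, and
$$c:=h\cdot kh^{-1}k^{-1}\in L(e,r+1).$$
Both $h$ and $kh^{-1}k^{-1}$ fix all children of~$x$. Among these children, the local permutations of~$h$ are trivial except at~$z$, and those of $kh^{-1}k^{-1}$ are trivial except at~$z'$. Hence $c_z=\sigma$ and $c_{z''}=1$.

Taking commutators of such elements~$c$, we see that $D_{r+1}$ projects onto~$A_z$ and that $z$ and~$z''$ lie in different blocks. So no block contains two siblings. Finally, suppose that $z$ shares a block with a vertex~$w$ having a different parent. Since $k$ fixes~$w$ and maps $z$ to~$z'$, this block also contains~$z'$, which is a contradiction.
\end{proof}

For $z=xa_i$ with parent~$x$ and $\sigma\in A_n$ fixing~$i$, let $\sigma^{[z]}$ be the automorphism that fixes every vertex not behind~$z$ and has local permutation~$\sigma$ at every vertex behind~$z$.

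\begin{prop}
\label{P.alt}
We have $U(A_n)\subset L$.
\end{prop}
\begin{proof}
We first show that $\sigma^{[a_1]}\in L$ for every $\sigma\in A_{n-1}$, the stabilizer of~$1$ in~$A_n$. For a finite group~$Q$, let $\nu(Q)$ be the number of its composition factors isomorphic to~$A_{n-1}$.

Fix $r\ge1$ and split $B(e,r+1)$ into the part~$Y_+$ behind~$a_1$ and the rest~$Y_-$. Put $b_\pm=|Y_\pm\cap B(e,r)|$. The stabilizer of $e$ and~$a_1$ in~$L$ induces a group~$E$ on $B(e,r+1)$ and groups~$Q_\pm$ on~$Y_\pm$, so $E\subset Q_+\times Q_-$. Fixing the children of one vertex after another, we get a subnormal series of~$Q_\pm$ with $b_\pm$ factors, each a subgroup of~$S_{n-1}$. Thus $\nu(Q_\pm)\le b_\pm$.

On the other hand, $E$ has a normal series with factors $S_{n-1}$, $\bar L(e,1)$, \dots, $\bar L(e,r)$. By Lemma~\ref{L.levels}, $\nu(E)=b_++b_-$. Let $Q_0\trianglelefteq Q_+$ be the kernel of $E\to Q_-$. Then
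$$\nu(Q_0)=\nu(E)-\nu(Q_-)\ge b_+\ge\nu(Q_+).$$
So every composition factor of $Q_+/Q_0$ is a simple section of~$S_{n-1}$ other than~$A_{n-1}$, and hence has smaller order than~$A_{n-1}$. Therefore, the simple group~$A_{n-1}$ of constant automorphisms has trivial image in $Q_+/Q_0$. This means that some element of~$L$ agrees with $\sigma^{[a_1]}$ on $B(e,r+1)$. As $L$ is closed, $\sigma^{[a_1]}\in L$.

Conjugating by constant automorphisms, we get all $\sigma^{[z]}\in L$. Now take $g\in U(A_n)$. After multiplication by an element of $\Lambda\rtimes A_n$, it fixes $B(e,1)$. If $g$ fixes $B(e,r)$, then its product with all $(g_z^{-1})^{[z]}$, $z$ at level~$r$, lies in $U(A_n)$ and fixes $B(e,r+1)$. So $g$ is a limit of elements of~$L$.
\end{proof}

\subsection{Sign patterns}
\label{secc.sign}

Let $\epsilon(g)\in\F_2^\Lambda$ be the function sending $x$ to the parity of~$g_x$. The map $\epsilon\colon\Aut\Tr\to\F_2^\Lambda$ is continuous, and it is surjective because the local permutations can be chosen level by level. By \eqref{eq.local},
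\begin{equation}
\label{eq.cocycle}
\epsilon(gh)=\epsilon(g)\circ h+\epsilon(h).
\end{equation}
Hence the fibres of~$\epsilon$ are the cosets $U(A_n)g$. By Proposition~\ref{P.alt}, $L=\epsilon^{-1}(V)$ for the compact set $V:=\epsilon(L)=\epsilon(K)$. We write $\mathbf1$ for the constant function and $\delta_x$ for the indicator of~$x$.

\begin{lem}
\label{L.wreath}
Let $Q$ be a group. A subgroup $H\subset Q^n$ invariant under even permutations of the coordinates is invariant under all permutations.
\end{lem}
\begin{proof}
Take $h=(q_1,\dots,q_n)\in H$. Then $H$ contains
$$(q_2,q_3,q_1,q_4,\dots,q_n)h^{-1}=(a,b,c,1,\dots,1),\qquad a=q_2q_1^{-1}.$$
This tuple has two equal entries, so all its permutations lie in~$H$. In particular, $H$ contains
$$(a,b,c,1,1,\dots)(1,b,c,a,1,\dots)^{-1}=(a,1,1,a^{-1},1,\dots),$$
hence also $(a,a^{-1},1,\dots,1)$. Its product with~$h$ is $(q_2,q_1,q_3,\dots,q_n)$.
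\end{proof}

\begin{prop}
\label{P.linear}
The set $V$ is a closed $\Aut\Tr$-invariant linear subspace of~$\F_2^\Lambda$ containing~$\mathbf1$.
\end{prop}
\begin{proof}
Multiplying from the left by an odd element of~$S_n$, we get $V+\mathbf1=V$. By \eqref{eq.cocycle}, the closed group $\Sigma:=\{h\in\Aut\Tr\mid V\circ h=V\}$ contains $U(A_n)$. We show that $\Sigma=\Aut\Tr$.

Choose $\sigma_i\in A_n$ with $\sigma_i(1)=i$. For $\rho\in S_n$, let $\hat\rho$ fix~$e$ and act on the $i$-th branch as the constant automorphism $\sigma_{\rho(i)}\sigma_i^{-1}$. Then $\hat\rho\in U(A_n)$ for even~$\rho$, while $\tau:=\widehat{(1\,2)}$ is an involution with $\epsilon(\tau)=\delta_e$. The~$\sigma_i$ identify the pointwise stabilizer of $B(e,1)$ in $\Aut\Tr$ with a power~$Q^n$, on which $\hat\rho$ acts by permuting the coordinates. By Lemma~\ref{L.wreath}, $\tau$ normalizes $L(e,1)$.

Let $v\in V$ with $v(e)=0$. Multiplying from the left by an element of $\Lambda\rtimes A_n$, we can write $v=\epsilon(g)$ with $g\in L(e,1)$. Then
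$$\epsilon(\tau g\tau)=\delta_e+v\circ\tau+\delta_e=v\circ\tau,$$
so $v\circ\tau\in V$. Since $V+\mathbf1=V$, the same holds if $v(e)=1$. Thus $\tau\in\Sigma$.

It follows that $\Sigma$ contains $\tau_x:=x\tau x^{-1}$, for which $\epsilon(\tau_x)=\delta_x$. We have $\epsilon(\tau_{h(x)}h)=\delta_x+\epsilon(h)$, so the compact set $\epsilon(\Sigma)$ contains all finitely supported functions. Hence $\epsilon(\Sigma)=\F_2^\Lambda$ and $\Sigma=\Aut\Tr$.

Finally, for $h\in L$ we get $V+\epsilon(h)=V\circ h+\epsilon(h)=\epsilon(Lh)=V$. So $V$ is a subspace.
\end{proof}

\subsection{Invariant subspaces}

Closed subspaces of~$\F_2^\Lambda$ are the annihilators of subspaces of the space~$M$ of finitely supported functions $\Lambda\to\F_2$. As in the modular representation theory of $p$-adic groups \cite{BL94}, we regard $M$ as an $\F_2[t]$-module by letting $t$ act as the adjacency operator,
$$t\delta_x=\sum_i\delta_{xa_i}.$$
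This action commutes with $\Aut\Tr$. If $p$ has degree~$d$ and $\psi$ is supported in $B(e,r)$, then $p\psi$ is supported in $B(e,r+d)$ and
\begin{equation}
\label{eq.top}
(p\psi)(w)=\psi(\text{ancestor of $w$ at level $r$})\qquad\text{for $w$ at level $r+d$.}
\end{equation}
In particular, $p$ is injective and raises the radius of the support by exactly~$d$.

Put $M_0:=M$. Let $M_1$ consist of the functions with total sum zero, and $M_2$ of those with sum zero on each class of the bipartition of~$\Tr$. These are $\F_2[t]$-submodules. The space~$M_2$ is spanned by the $\Aut\Tr$-orbit of $\delta_{a_1}+\delta_{a_2}$.

\begin{prop}
\label{P.modules}
Let $n\ge4$. Every non-zero $\Aut\Tr$-invariant subspace $J\subset M$ equals $pM_m$ for a unique non-zero $p\in\F_2[t]$ and a unique $m\in\{0,1,2\}$.
\end{prop}
\begin{proof}
The set $\{q\in\F_2[t]\mid qM_2\subset J\}$ is an ideal. Let $p$ be its generator and $d=\deg p$, where $d=\infty$ if $p=0$. We claim that $J\subset pM$. This is trivial for $d=0$, so let $d\ge1$.

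Suppose that there is $\phi\in J\setminus pM$. Choose it so that it is supported in a ball of the least possible radius~$r$; we may assume that the centre is~$e$. If $g\in\Aut\Tr$ moves only vertices of the $i$-th branch, then $g\phi-\phi$ is supported in this branch and in $B(a_i,r-1)$. By minimality,
\begin{equation}
\label{eq.branch}
g\phi-\phi\in pM.
\end{equation}

Assume first that $r\ge d+2$. Call two vertices at level~$r$ \emph{related} if they have the same ancestor at level $r-d$. By \eqref{eq.top} and \eqref{eq.branch}, $g\phi-\phi$ takes equal values on related vertices. Given related $w\neq w'$, let $g$ exchange them by swapping two subtrees at their last common ancestor. That ancestor has a third child, so $g$ fixes a vertex related to~$w$. Therefore $g\phi-\phi$ vanishes at~$w$, that is, $\phi(w)=\phi(w')$.

By \eqref{eq.top}, $\phi$ now agrees at level~$r$ with $p\psi$ for some $\psi$ supported at level $r-d$. Adding $\delta_e$ or~$\delta_{a_1}$ or both, we can arrange that $\psi\in M_2$. Then $\phi-p\psi\in J\setminus pM$ is supported in $B(e,r-1)$, which is a contradiction.

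So $r\le d+1$. Then \eqref{eq.branch} leaves only the possibilities $g\phi-\phi=0$ and $g\phi-\phi=p\delta_{a_i}$ with $p\neq0$. The latter function is not supported in one branch. Hence the values of~$\phi$ on the $i$-th branch depend only on the level. We call this function of the level the \emph{profile}~$f_i$.

For $q\in\F_2[t]$ and $j\neq1$, the function $q(\delta_{a_1}+\delta_{a_j})$ vanishes outside the branches $1$ and~$j$ and has the same profile on both. By \eqref{eq.top}, every finitely supported profile arises in this way. So, for the transposition $(1\,j)\in S_n$, we can write
$$\phi+(1\,j)\phi=q_j(\delta_{a_1}+\delta_{a_j}),$$
and the profile is $f_1+f_j$. The left-hand side lies in~$J$, so $p$ divides~$q_j$.

The function $q_j\delta_{a_j}$ has one common profile on the branches other than~$j$, and its profile on branch~$j$ differs from that one by $f_1+f_j$. Hence $\phi+\sum_{j\ge2}q_j\delta_{a_j}$ has the same profile on all branches. By \eqref{eq.top}, it equals $q\delta_e$ for some~$q$. Thus $\phi=q\delta_e+p\psi$ with $\psi\in M$. For the translation $g=a_1a_2$, we get
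$$g\phi+\phi=q(\delta_{a_1a_2}+\delta_e)+p(g\psi+\psi).$$
Since $g\psi+\psi\in M_2$, the first summand lies in~$J$. So $p$ divides~$q$ and $\phi\in pM$. This contradiction proves the claim.

We now have $pM_2\subset J\subset pM$, and $p\neq0$ because $J\neq0$. The group $\Aut\Tr$ acts on $M/M_2=\F_2^2$ by swapping the coordinates, so $J=pM_m$ for some~$m$.

For uniqueness, it suffices to check that $qM_2\subset pM$ forces $p\mid q$. We may assume $\deg q<d$. If $q\neq0$, then \eqref{eq.top} gives $q(\delta_{a_1}+\delta_{a_2})=p\delta_e$. This is impossible, as only the left-hand side vanishes on the third branch.
\end{proof}

The operator~$t$ multiplies the total sum by~$n$. Hence $pM_m\subset M_1$ if and only if $(p,m)$ belongs to the set~$\mathcal I_n$ from the introduction. For such $(p,m)$, we define
$$L_{p,m}:=\Bigl\{g\in\Aut\Tr\Bigm|\prod_{x\in\supp\phi}\sgn g_x=1\text{ for all }\phi\in pM_m\Bigr\}.$$

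\begin{thm}
\label{T.groups}
Let $n\ge6$. The closed subgroups $L\subset\Aut\Tr$ properly containing $\Lambda\rtimes S_n$ are $\Aut\Tr$ and the groups $L_{p,m}$, $(p,m)\in\mathcal I_n$. They are mutually distinct, and each of them forms a tree pair only with $N=\{e\}$.
\end{thm}
\begin{proof}
By Propositions \ref{P.alt} and~\ref{P.linear}, $L=\epsilon^{-1}(V)$, where $V$ is the annihilator of an invariant subspace $J\subset M_1$. Conversely, \eqref{eq.cocycle} shows that every such~$J$ defines a closed group containing $U(A_n)$ and~$S_n$. Different~$J$ give different groups since $\epsilon$ is onto. Proposition~\ref{P.modules} lists all~$J$.

If $e\neq y\in N$, then $g_y=g_e$ for all $g\in L$ by \eqref{eq.normal}. This fails for $g=\sigma^{[y]}$ with $\sigma\neq1$.
\end{proof}

\section{Preliminaries: Quantum groups and diagram categories}
\label{sec.prelimQG}

\subsection{Tannaka--Krein duality}
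By a \emph{quantum group} $\GGr=(O(\GGr),u)$, we mean an orthogonal compact matrix quantum group of size~$n$. So $O(\GGr)$ is a Hopf $*$-algebra generated by the self-adjoint entries of the orthogonal matrix~$u$, and $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. We refer to \cite{NT13} for the facts below.

The entries of $u^{\otimes k}$ are the monomials $u_{\iw\jw}=u_{i_1j_1}\cdots u_{i_kj_k}$, and $u_{\iw\jw}^*=u_{\iw^*\jw^*}$. Let $\RCat_\GGr(k,l)$ be the space of matrices $S=(S_{\jw\iw})$ with $Su^{\otimes k}=u^{\otimes l}S$. We view the elements of $\RCat_\GGr(0,k)$ as functions on~$[n]^k$ and call them \emph{fixed vectors}. By Frobenius reciprocity, $S\in\RCat_\GGr(k,l)$ if and only if the function $\jw\iw^*\mapsto S_{\jw\iw}$ is a fixed vector. The Haar state~$h$ is faithful on $O(\GGr)$, and $(h(u_{\iw\jw}))$ is the matrix of the orthogonal projection onto $\RCat_\GGr(0,k)$.

The spaces $\RCat_\GGr(k,l)$ are closed under composition, tensor product and adjoint. They contain the identity and the indicator of the words~$ii$. By Woronowicz's theorem \cite{Wor88}, every collection of matrix spaces with these properties comes from a unique quantum group. Moreover, $\GGr'\subset\GGr$ if and only if $\RCat_{\GGr'}\supset\RCat_\GGr$.

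\subsection{Graph categories}
A \emph{graph category} \cite{MR19} is a class of bilabelled graphs that contains the null graph, the identity and the pair, and is closed under tensor product, composition and involution. It is determined by its members $\YG=(Y,\bw)$ with output vertices only, where $Y$ is a graph and $\bw$ a tuple of its vertices. For a graph~$G$ on the vertex set~$[n]$, put
$$\xi^G_\YG(\iw):=\#\{\text{homomorphisms }\phi\colon Y\to G\mid\phi(\bw)=\iw\}.$$
There is a unique quantum group whose fixed vectors are spanned by the~$\xi^G_\YG$ with $\YG$ in the category \cite[Theorem~8.2]{MR19}.

Partitions are the edgeless bilabelled graphs. The vector of~$\pi_k$ is the indicator of the words $\iw\iw^*\iw\iw^*$, $\iw\in[n]^k$. Under Frobenius reciprocity it becomes the diagonal projection~$\Pi_k$ onto the palindromes $\iw\iw^*$ in~$[n]^{2k}$. Thus $\GGr\subset\Hinf$ if and only if every~$\Pi_k$ is an intertwiner of~$\GGr$.

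\section{Quantum groups associated to tree pairs}
\label{sec.QG}

\subsection{The construction}

\begin{defn}
For a tree pair $(L,N)$, let $\RCat_{L,N}(k,l)$ be the space of matrices~$S$ such that $S_{g\jw,g\iw}=S_{\jw\iw}$ for all $g\in K$, and $S_{\jw\iw}=0$ unless $Na_\iw=Na_\jw$.
\end{defn}

In particular, $\RCat_{L,N}(0,k)$ is spanned by the indicators of the $K$-orbits of the words~$\iw$ with $a_\iw\in N$.

Let $O(K)$ be the algebra of locally constant functions on~$K$. By \eqref{eq.section} and \eqref{eq.normal}, $\Gamma$ acts on~$K$ from the right by taking sections. The crossed product $O(K)\rtimes\Gamma$ is generated by $O(K)$ and unitaries~$\gamma_x$, $x\in\Gamma$, with
$$(\gamma_xf\gamma_x^{-1})(g)=f(g|_x).$$
We abbreviate $\gamma_j=\gamma_{a_j}$. Let $v_{ij}\in O(K)$ be the indicator of $\{g\mid g_e(j)=i\}$.

\begin{prop}
\label{P.construct}
The spaces $\RCat_{L,N}$ are the intertwiner spaces of a quantum group $\GGr(L,N)$. We have
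$$O(\GGr(L,N))=O(K)\rtimes\Gamma,\qquad u_{ij}=v_{ij}\gamma_j.$$
Moreover, $\GGr(L',N')\subset\GGr(L,N)$ if and only if $L'\subset L$ and $N'\supset N$.
\end{prop}
\begin{proof}
Only the closure under tensor products needs an argument. Consider the entry $S_{\jw\iw}S'_{\jw'\iw'}$ of $S\otimes S'$ and take $g\in K$. If $Na_\iw\neq Na_\jw$, this entry and its translate both vanish. Otherwise $g|_{a_\iw}=g|_{a_\jw}\in K$ by \eqref{eq.normal}, and the invariance follows from \eqref{eq.section}. The support condition holds since $N$ is normal in~$\Lambda$.

By \eqref{eq.local}, $\gamma_j$ commutes with~$v_{ij}$. So the elements $\tilde u_{ij}:=v_{ij}\gamma_j$ are self-adjoint. By \eqref{eq.section},
$$\tilde u_{\iw\jw}=1_{\{g\mid g\jw=\iw\}}\,\gamma_{a_\jw},$$
so they generate the crossed product. The formula $\tilde h(f\gamma_x)=\delta_{x,e}\int_Kf$ defines a faithful state on it. The number $\tilde h(\tilde u_{\iw\jw})$ equals $1/|K\jw|$ if $a_\jw\in N$ and $\iw\in K\jw$, and it is zero otherwise. These are the entries of the projection onto $\RCat_{L,N}(0,k)$. Hence $u$ and~$\tilde u$ have the same moments with respect to faithful states, and $u_{ij}\mapsto\tilde u_{ij}$ is an isomorphism.

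The category determines~$N$ through the supports of the fixed vectors. It determines~$K$ through the diagonal matrices in $\RCat_{L,N}(k,k)$ and Lemma~\ref{L.orbits}. This gives the last statement.
\end{proof}

\begin{ex}
For $H\subset S_n$, the tree pairs with $L=\Lambda\rtimes H$ correspond to the $H$-invariant normal subgroups $N\trianglelefteq\Lambda$. We get $\GGr(L,N)=\hat\Gamma\rtimes H$, with the intertwiner spaces found in \cite[Sect.~5.3]{Gro22}.
\end{ex}

\subsection{Monomial quantum groups}

\begin{defn}
A quantum group is \emph{monomial} if each of its intertwiner spaces has a basis of matrices with pairwise disjoint supports.
\end{defn}

\begin{prop}
\label{P.structure}
Let $\GGr\subset\Hinf$. There is a tree pair $(L,N)$ with the following properties.
\begin{enumerate}
\item A function~$f$ on~$[n]^k$ is $K$-invariant if and only if $\diag(f)\in\RCat_\GGr(k,k)$.
\item The space $\RCat_\GGr(0,k)$ has a basis of functions supported on distinct $K$-orbits. Each has constant modulus on its orbit, and $a_\iw\in N$ for all $\iw$ in that orbit.
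\item If the functions in {\rm(2)} are constant on their orbits, then $\GGr=\GGr(L,N)$. This is the case whenever $N=\{e\}$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The group $K$.} The relation $\Pi_ku^{\otimes2k}=u^{\otimes2k}\Pi_k$ says that
\begin{equation}
\label{eq.orth}
u_{\iw\jw}u_{\iw'\jw'}^*=0\quad\text{if exactly one of the equalities $\iw=\iw'$, $\jw=\jw'$ holds.}
\end{equation}
Reversing the words, we get the same for $u_{\iw\jw}^*u_{\iw'\jw'}$. Hence
$$u_{\iw\jw}=\sum_{\jw'}u_{\iw\jw'}u_{\iw\jw'}^*u_{\iw\jw}=u_{\iw\jw}u_{\iw\jw}^*u_{\iw\jw},$$
so all monomials are partial isometries. The projections $P_{\iw\jw}:=u_{\iw\jw}u_{\iw\jw}^*$ are the entries of the subrepresentation of $u^{\otimes2k}$ on the range of~$\Pi_k$. All rows and columns of this matrix sum to~$1$.

If $P$ and~$Q$ are two of these projections, of any lengths, then $PQ$ is a monomial and so $PQP$ is a projection. Thus $x=(1-P)QP$ satisfies $x^*x=0$, which shows that $P$ and~$Q$ commute. So the $P_{\iw\jw}$ generate a commutative Hopf $*$-subalgebra, which is the algebra of representative functions on a compact group~$K$. This group acts faithfully on the set of words, with $g\jw=\iw$ if and only if $P_{\iw\jw}(g)=1$.

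We have $\sum_iP_{\iw i,\jw j}=P_{\iw\jw}$, so the action commutes with taking prefixes. By \eqref{eq.orth} for $k=1$, a doubled letter is mapped to a doubled letter. Finally,
$$P_{\iw ii\iw',\jw jj\jw'}=u_{\iw\jw}P_{ij}P_{\iw'\jw'}P_{ij}u_{\iw\jw}^*\le P_{\iw\iw',\jw\jw'},$$
so the action commutes with deleting a doubled letter. Therefore $a_\jw\mapsto a_{g\jw}$ is a well-defined automorphism of~$\Tr$, and it induces the given action on words. In this way $K$ is a closed subgroup of $\Aut_e\Tr$.

By Frobenius reciprocity, $\diag(f)$ is an intertwiner if and only if $f$ is fixed by the representation $(P_{\iw\jw})$. This proves~(1).

\emph{The group $L$.} If $f$ is $K$-invariant, then so is $1\otimes f$ by~(1). By \eqref{eq.section}, $f$ is then invariant under every section $g|_x$, $g\in K$. Lemma~\ref{L.orbits} gives $g|_x\in K$. Since $gx=g(x)\,g|_x$, the set $L:=\Lambda K$ is a group. Its root stabilizer is~$K$, so it is closed.

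\emph{Fixed vectors.} Applying~$\Pi_k$ to the fixed vector corresponding to $S\in\RCat_\GGr(k,k)$, we see that the diagonal part of~$S$ is again an intertwiner. For fixed vectors $\xi,\eta$ and $S=\xi\eta^*$, it follows that the function $\xi\bar\eta$ is $K$-invariant. Also, by~(1), the restriction of a fixed vector to a $K$-orbit is a fixed vector. So each orbit carries, up to scalars, at most one non-zero fixed vector, and it has constant modulus.

\emph{The group $N$.} Call a word \emph{closed} if some fixed vector does not vanish on it, and put $N:=\{a_\iw\mid\iw\text{ closed}\}$. Then (2) holds. The set of closed words is stable under~$K$, concatenation and reversal. If $\xi$ is a fixed vector and $l\in\N_0$, then so is
$$\xi'(\ww'\iw\ww):=\delta_{\ww',\ww^*}\,\xi(\iw),\qquad\ww,\ww'\in[n]^l.$$
Hence $N$ is a normal subgroup of~$\Lambda$.

Take $g\in K$ and $y=a_\iw$ with $\xi(\iw)\neq0$. The walk from~$a_\ww$ labelled $\ww^*\iw\ww$ passes through $e$ and~$y$ and ends at $ya_\ww$. The support of~$\xi'$ is $K$-invariant and $g|_{a_\ww}\in K$. So the image of this walk under~$g$ has a label of the form $\ww_1^*\iw_1\ww_1$. It follows that $g(a_\ww)=a_{\ww_1}$ and $g(ya_\ww)=g(y)a_{\ww_1}$. As $\ww$ is arbitrary, $gyg^{-1}=g(y)=a_{g\iw}\in N$. So $(L,N)$ is a tree pair.

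\emph{Proof of} (3). Suppose that the basis consists of indicators. Inserting a doubled letter into a closed word gives a closed word. So does deleting one, because there is no cancellation when a non-negative vector is contracted. Hence $\iw$ is closed if and only if $a_\iw\in N$, and $\GGr=\GGr(L,N)$.

If $N=\{e\}$, every closed word reduces to the empty one. So it lies in the support of the vector of a non-crossing pairing. This is a fixed vector with values $0$ and~$1$, and its restriction to the orbit is the indicator.
\end{proof}

\begin{cor}
\label{C.monomial}
A quantum group is monomial if and only if it is contained in~$\Hinf$. Moreover, $\Hinf=\GGr(\Aut\Tr,\{e\})$.
\end{cor}
\begin{proof}
One implication is Proposition~\ref{P.structure}(2). Conversely, let $\GGr$ be monomial. The support of a fixed vector is a union of supports of basis vectors. So the product of two fixed vectors with values in $\{0,1\}$ is again fixed. The indicators of $\{\iw\iw^*\jw\jw^*\}$ and $\{\iw\jw\jw^*\iw^*\}$, where $\iw,\jw\in[n]^k$, come from non-crossing pairings. Their product is the vector of~$\pi_k$.

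In particular, $\GGr(\Aut\Tr,\{e\})\subset\Hinf$. Hence the pair of~$\Hinf$ has $N=\{e\}$, and equality follows from Propositions \ref{P.structure}(3) and~\ref{P.construct}.
\end{proof}

The next theorem is a quantum analogue of Krasner's correspondence \cite{Kra38} between permutation groups and their invariant relations.

\begin{thm}
\label{T.dual}
For a quantum group~$\GGr$, the following are equivalent.
\begin{enumerate}
\item The intertwiner spaces are closed under the entrywise product.
\item We have $\GGr\subset\Hinf$, and the intertwiner spaces are spanned by matrices with non-negative entries.
\item We have $\GGr=\GGr(L,N)$ for a tree pair $(L,N)$.
\end{enumerate}
The tree pair is unique.
\end{thm}
\begin{proof}
A subalgebra of the algebra of functions on a finite set is spanned by indicators of disjoint sets. So (1) implies (2) by Corollary~\ref{C.monomial}. Assuming~(2), the basis in Proposition~\ref{P.structure}(2) can be chosen non-negative. Its members are then constant on their orbits, which gives~(3). The implication from (3) to~(1) is clear from the definition, and uniqueness was shown in Proposition~\ref{P.construct}.
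\end{proof}

\subsection{Graph categories}

\begin{thm}
\label{T.graph}
Let $\Cat$ be the graph category generated by all~$\pi_k$ and a set~$S$ of bilabelled graphs with output vertices only. Let $G$ be a graph on~$[n]$. Then the quantum group associated to $\Cat$ and~$G$ is $\GGr(L,N)$, where
\begin{itemize}
\item $N$ is the normal subgroup of~$\Lambda$ generated by the~$a_\iw$ such that $\xi^G_\YG(\iw)\neq0$ for some $\YG\in S$,
\item $L$ is the group of all $g\in\Aut\Tr$ that normalize~$N$ and preserve every~$\xi^G_\YG$, $\YG\in S$, regarded as a function of walks through their labels.
\end{itemize}
\end{thm}
\begin{proof}
The quantum group~$\GGr$ in question is the largest subgroup of~$\Hinf$ that fixes the vectors $\xi^G_\YG$, $\YG\in S$. Clearly $(L,N)$ is a tree pair and $\GGr(L,N)\subset\GGr$.

Homomorphism counts are non-negative, so $\GGr=\GGr(L',N')$ by Theorem~\ref{T.dual}. Then $N'\supset N$, and $L'$ preserves the functions~$\xi^G_\YG$. It remains to show that $L'$ normalizes~$N$. Take $g\in L'$ and a generator $y=xa_\iw x^{-1}$ of~$N$ with $\xi^G_\YG(\iw)\neq0$. The element $gyg^{-1}$ lies in $N'\subset\Lambda$. It maps $g(x)$ to $g(xa_\iw)=g(x)a_{\iw'}$, where $\xi^G_\YG(\iw')\neq0$. Hence $gyg^{-1}=g(x)a_{\iw'}g(x)^{-1}\in N$.
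\end{proof}

\begin{ex}[The pair positioner]
This partition is given by the word $\mathsf{baabaa}$, and it generates all~$\pi_k$ \cite[Lemma~2.3]{RW14}. Preserving its vector means that $g_{xa_j}(i)=g_x(i)$ for all $x,i,j$, that is, that $g$ is constant. So \emph{every} graph category containing it gives semidirect products $\hat\Gamma\rtimes H$, whether or not it is closed under graph quotients.
\end{ex}

\begin{ex}[Burger--Mozes groups]
Let $G$ have no loops, and let $S$ consist of a single edge $\{a,b\}$ with outputs $(a,a,b,b)$. Then $N=\{e\}$ and $L=U(\Aut G)$.
\end{ex}

\begin{ex}[Right-angled Coxeter groups]
Take the outputs $(a,b,a,b)$ instead. Then $\Gamma$ is the right-angled Coxeter group of~$G$. The support of the generator consists of the labels of the $4$-cycles in the Cayley graph of~$\Gamma$. So $L/N$ is the full automorphism group of this Cayley graph.

Together with the pair positioner, the same generator gives $\hat\Gamma\rtimes\Aut G$ \cite[Sect.~4.1]{Gro22}. By \cite[Theorem~1]{Whi12}, our quantum group equals that one if no non-trivial automorphism of~$G$ fixes a vertex and all its neighbours. Otherwise $K$ is infinite. This happens, for instance, for the Petersen graph.
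\end{ex}

\section{Homogeneous quantum groups}
\label{sec.homog}

\subsection{The classification}

For $(p,m)\in\mathcal I_n$, put $H_n^{p,m}:=\GGr(L_{p,m},\{e\})$.

\begin{thm}
\label{T.main}
Let $n\ge6$. The quantum groups $S_n\subset\GGr\subset\Hinf$, that is, the homogeneous monomial quantum groups, are exactly
\begin{enumerate}
\item $\hat\Gamma\rtimes S_n$, where $\Gamma=\Lambda/N$ for an $S_n$-invariant normal subgroup~$N$,
\item $H_n^{p,m}$, where $(p,m)\in\mathcal I_n$,
\item $\Hinf$.
\end{enumerate}
The list has no repetitions. The quantum groups in {\rm(2)} are not easy and properly contain $\hat\Lambda\rtimes S_n$.
\end{thm}
\begin{proof}
We have $S_n=\GGr(\Lambda\rtimes S_n,\Lambda)$. So, by Proposition~\ref{P.construct}, Theorem~\ref{T.groups} and Corollary~\ref{C.monomial}, all listed quantum groups lie in the interval and are distinct, and those in~(2) properly contain $\hat\Lambda\rtimes S_n$.

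Conversely, let $S_n\subset\GGr\subset\Hinf$ and take the tree pair $(L,N)$ from Proposition~\ref{P.structure}. All intertwiners of~$\GGr$ are $S_n$-invariant. By part~(1) of that proposition and Lemma~\ref{L.orbits}, $S_n\subset K$. If $K=S_n$, then fixed vectors are constant on $K$-orbits, and part~(3) gives $\GGr=\hat\Gamma\rtimes S_n$. Otherwise, Theorem~\ref{T.groups} shows that $L$ is $\Aut\Tr$ or some~$L_{p,m}$ and that $N=\{e\}$. Part~(3) again gives $\GGr=\GGr(L,N)$.

Suppose that $H_n^{p,m}$ is easy, and let $\Cat$ be the category of all partitions giving intertwiners. It contains the four block~$\pi_1$. It does not contain the double singleton, since $N=\{e\}$. It does not contain the pair positioner, since $L_{p,m}$ has non-constant elements. By \cite[Theorem~5.3]{RW16}, $\Cat=\langle\pi_l\mid l\le k\rangle$ for some $k\le\infty$. Then $H_n^{p,m}\supset\Hinf$, which is false.
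\end{proof}

\begin{rem}[Relations]
In $O(\Hinf)$, put $s:=\det(u_{ij}^2)$ and $s_x:=\gamma_xs\gamma_x^{-1}$ for $x\in\Lambda$. Then $s_x$ is the function $g\mapsto\sgn g_x$. So $O(H_n^{p,m})$ is the quotient of $O(\Hinf)$ by the relations
$$\prod_{x\in\supp\phi}s_x=1,\qquad\phi\in pM_m.$$
The first few cases read as follows.
\begin{itemize}
\item In $H_n^{1,1}$, the determinant~$s$ is central. This is the smallest member of the series.
\item In $H_n^{1,2}$, the element $\gamma_js\gamma_j$ does not depend on~$j$.
\item In $H_n^{t+n,0}$, we have $\prod_j\gamma_js\gamma_j=s^n$.
\end{itemize}
\end{rem}

\begin{rem}[Low degrees]
A closed walk in~$\Tr$ of length $k<2n-2$ uses at most $n-2$ edges. Any automorphism agrees on such a walk with an element of $U(A_n)$. Hence $H_n^{p,m}$ and $\Hinf$ have the same fixed vectors in all degrees $k<2n-2$. For large~$n$, the series therefore cannot be found by searching among linear combinations of partitions of bounded size.
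\end{rem}

\begin{rem}[Small $n$]
Some bound on~$n$ is necessary. The Cayley graph of~$S_3$ with respect to its three transpositions is~$K_{3,3}$. By Remark~\ref{R.cayley}, its automorphism group gives a homogeneous quantum group of size~$3$ with $|K|=12$ and $\dim O(\GGr)=72$. It is of none of the three types above.
\end{rem}

\subsection{Beyond the monomial case}

Let $\WGr=\Z_2\wr_*S_n$ be the free wreath product \cite{Bic04}. The algebra $O(\WGr)$ is the universal $*$-algebra generated by $O(S_n)$, with coordinates~$v_{ij}$, and by self-adjoint unitaries $\gamma_1,\dots,\gamma_n$ such that $\gamma_j$ commutes with $v_{1j},\dots,v_{nj}$. The fundamental representation is $u_{ij}=v_{ij}\gamma_j$. The abelianization of $O(\WGr)$ is $O(H_n)$. By Proposition~\ref{P.construct}, $\Hinf\subset\WGr$.

\begin{thm}
\label{T.self}
Let $n\ge3$. There is an order embedding of $\{\GGr\mid H_n\subset\GGr\subset\WGr\}$ into $\{\GGr\mid\Hinf\subset\GGr\subset\WGr\}$. The latter set contains a continuum of non-easy quantum groups.
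\end{thm}
\begin{proof}
Put $s=\det v$ and $s_j=\gamma_js\gamma_j$. Then $s_j$ is a self-adjoint unitary commuting with $v_{1j},\dots,v_{nj}$. From $\Delta(s)=s\otimes s$ and $\Delta(\gamma_j)=\sum_k\gamma_k\otimes v_{kj}\gamma_j$, we get
$$\Delta(s_j)=\sum_ks_k\otimes v_{kj}s_j.$$
Hence $v_{ij}\mapsto v_{ij}$, $\gamma_j\mapsto s_j$ defines a Hopf $*$-endomorphism~$\partial$ of $O(\WGr)$.

Let $H_n\subset\GGr\subset\WGr$ be defined by the Hopf $*$-ideal~$I$. The ideal~$I'$ generated by $\partial(I)$ defines a quantum group $\GGr'\subset\WGr$. The composition of~$\partial$ with the quotient map onto $O(\Hinf)$ takes values in the commutative algebra $O(\Aut_e\Tr)$. So it factors through $O(H_n)$ and annihilates~$I$. This shows that $\Hinf\subset\GGr'$.

The map $\GGr\mapsto\GGr'$ preserves inclusions. To see that it is an order embedding, we prove that $\partial^{-1}(I')=I$. Let $\rho$ be a $*$-representation of $O(\WGr)$ on a separable Hilbert space, with kernel~$I$ and of infinite multiplicity. For fixed~$j$, the images of the commuting elements $v_{1j},\dots,v_{nj},s,\gamma_j$ have $4n$ possible joint eigenspaces. All of them are non-zero because $H_n\subset\GGr$, so all are infinite-dimensional.

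Choose a self-adjoint unitary~$c_j$ as follows. Inside the range of each $\rho(v_{ij})$, it swaps the two eigenspaces on which $\rho(s)\neq\rho(\gamma_j)$ and is the identity on the other two. Then $c_j$ commutes with the $\rho(v_{ij})$, and $c_j\rho(s)c_j=\rho(\gamma_j)$. So $v_{ij}\mapsto\rho(v_{ij})$, $\gamma_j\mapsto c_j$ defines a representation~$\tilde\rho$ of $O(\WGr)$ with $\tilde\rho\circ\partial=\rho$. It annihilates~$I'$, and hence $\partial^{-1}(I')\subset\ker\rho=I$. The opposite inclusion is trivial.

Finally, $\Lambda\rtimes S_n$ has a non-abelian free subgroup of finite index. It is therefore SQ-universal \cite{Neu73} and has a continuum of normal subgroups. Only countably many of them can have a given intersection with the finite-index subgroup $[\Lambda,\Lambda]$. So there is a continuum of $S_n$-invariant normal subgroups $N\subset[\Lambda,\Lambda]$, and each gives a quantum group $H_n\subset\hat\Gamma\rtimes S_n\subset\WGr$. Their images contain~$\Hinf$, so they do not come from group-theoretical categories. By \cite[Theorem~5.4]{RW16}, only countably many of them are easy.
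\end{proof}

\end{document}
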